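\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\intd}{\mathrm{d}}
\newcommand{\half}{\tfrac12}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Uniqueness Theorems for Projection Means of Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$th projection mean of a convex body in $\R^n$ is the Minkowski average of its projections onto $k$-dimensional subspaces. It is known to determine the body if $k\ge n/2$, if $k=3$, and if $k=2$ and $n\ne14$, while Goodey found that uniqueness fails for $(n,k)=(14,2)$. We show that there are only finitely many exceptional pairs with $2\le k<n$. This settles the uniqueness problem in all sufficiently high dimensions, simultaneously for all $k$. We also prove uniqueness in every dimension if $n-k$ is odd. As consequences, we obtain corresponding results for Blaschke section bodies and invert a Crofton formula for tensorial curvature measures.
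\end{abstract}

\maketitle

\section{Introduction}

\emph{Kubota's formula} recovers an intrinsic volume of a convex body $K\subset\R^n$ by averaging the volumes of its orthogonal projections $K|L$. One can also average the projections themselves. The \emph{$k$th projection mean} $P_k(K)$ is the convex body with support function
\begin{equation}\label{defP}
h(P_k(K),\cdot)=\int_{G(n,k)}h(K|L,\cdot)\,\nu_k(\intd L),
\end{equation}
where $\nu_k$ is the Haar probability measure on the Grassmannian $G(n,k)$. The basic question is whether $P_k(K)$ determines $K$. For $k=1$ it does not.

Averages of this kind were introduced by Schneider \cite{Schneider77}, and Spriestersbach \cite{Spr} proved that $P_{n-1}$ is injective. In 1998, Goodey \cite{Goodey} established injectivity for $k\ge n/2$. For $k=2$ he discovered that it holds in every dimension except $n=14$. Goodey and Jiang \cite{GJ} showed that $P_3$ is always injective. In 2004, Kiderlen \cite{Kiderlen} proved that $P_k(K)$ determines $K$ among centrally symmetric bodies if $k$ is even, and among bodies of constant width if $k\ge3$ is odd. He also showed that two different means $P_k(K)$, $P_{k'}(K)$ with $k,k'>1$ suffice. The general problem has remained open (see \cite{Kiderlen,GKW07}), and we know of no earlier result that decides it for a pair with $4\le k<n/2$.

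The same question arises for sections. Goodey, Kiderlen and Weil \cite{GKW98} related $P_k$ to the \emph{Blaschke section body}, a mean of the $k$-dimensional sections of $K$. Hug and Weis \cite{HW}, continuing \cite{HSS}, proved Crofton formulae for tensorial curvature measures. They localize the Crofton integral to a single face, which leaves a tensor-valued average over $G(n,k)$. In the extrinsic setting they then diagonalize the formula by passing to trace-free parts, and they evaluate the constants by recursions.

The aim of this article is to solve the uniqueness problem for $P_k$ in all sufficiently high dimensions. In the intrinsic setting of \cite{HW}, the trace-free constants are the eigenvalues of $P_k$. They change sign, so positivity arguments cannot suffice. Instead we regard the recursion in $k$ as a tridiagonal linear system. If an eigenvalue vanishes, then a certain minor of this system is small. We show that it is then also divisible by too many primes.

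Recursions for these eigenvalues occur in the earlier work on $P_k$, and we claim no novelty for the recursion itself. Our treatment of small primes follows Erd\H{o}s \cite{Erdos}. Sorting primes by fractional parts is familiar from irrationality proofs such as \cite{RV}.

The article is organized as follows. Section~\ref{tools} provides notation and known facts, and Section~\ref{results} states the results. In Section~\ref{aux} we study the tridiagonal system. The main theorem is proved in Section~\ref{high}, with the help of elementary inequalities collected in Section~\ref{estimates}.

\section{Some Basic Tools}\label{tools}

Throughout, $2\le k\le n-1$. We write $\cK^n$ for the set of convex bodies in $\R^n$ and $\omega_n$ for the surface area of the unit sphere $\Sn$. The orthogonal projection of $u$ to $L\in G(n,k)$ is $p_L(u)$, and its direction is $\pi_L(u)$. By \eqref{defP}, we have $h(P_k(K),\cdot)=T_kh(K,\cdot)$ on $\Sn$, where
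\[
(T_kf)(u):=\int_{G(n,k)}\|p_L(u)\|\,f(\pi_L(u))\,\nu_k(\intd L).
\]
By \cite[Lemma 2]{HW}, the random variable $t=\|p_L(u)\|$ has the density $\omega_k\omega_{n-k}\omega_n^{-1}t^{k-1}(1-t^2)^{(n-k-2)/2}$ on $(0,1)$. Given $t$, the vector $\pi_L(u)$ is uniform on $\{v\in\Sn:u\cdot v=t\}$. Hence $T_k$ is self-adjoint and multiplies spherical harmonics of degree $m$ by
\begin{equation}\label{mult}
\gamma_{n,k,m}:=\frac{\omega_k\omega_{n-k}}{\omega_n}\int_0^1t^k(1-t^2)^{\frac{n-k-2}2}P^n_m(t)\,\intd t,
\end{equation}
where $P_m^n$ is the Legendre polynomial of dimension $n$ and degree $m$. The spherical harmonics are complete, and $1+\varepsilon Y$ is a support function for each harmonic $Y$ and small $\varepsilon$. This gives the following well-known criterion.

\begin{lemma}\label{criterion}
The map $P_k$ is injective on $\cK^n$ if and only if $\gamma_{n,k,m}\ne0$ for all $m\in\N_0$.
\end{lemma}

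We next express \eqref{mult} by Jacobi polynomials. Write $m=2l+2\eta$ with $l\in\N_0$ and $\eta\in\{0,\half\}$, and put
\begin{gather*}
N:=\tfrac{n-1}2+\eta,\qquad \kappa:=\tfrac{k-1}2+\eta,\qquad M:=N+l,\\
\alpha:=N-1-\eta,\qquad \beta:=2\eta-\half,\qquad J(x):=P_l^{(\alpha,\beta)}(2x-1).
\end{gather*}
Then $P_m^n(t)=t^{2\eta}J(t^2)/J(1)$. Thus $\gamma_{n,k,m}$ is a positive multiple of $b_\kappa$, where
\[
b_j:=\int_0^1x^j(1-x)^{N-1-j}J(x)\,\intd x .
\]
With $(a)_h:=a(a+1)\cdots(a+h-1)$, we have (see \cite[Chapter IV]{Szego}) $J(1)=(\alpha+1)_l/l!$, $J(0)=(-1)^l(\beta+1)_l/l!$ and
\begin{gather}
J(x)=J(0)\sum_{h=0}^l\frac{(-l)_h(M+\eta-\half)_h}{h!\,(\beta+1)_h}x^h=\sum_{h=0}^lq_h(1-x)^h,\label{J}\\
q_h:=(-1)^h\binom{M-1-\eta}{l-h}\binom{M+\eta-\frac32+h}{h}.\label{qh}
\end{gather}
Termwise integration shows that $b_\kappa$ is a non-zero multiple of
\begin{equation}\label{F}
\sum_{h=0}^l\frac{(-l)_h(\kappa+1)_h}{h!}\,\frac{(M+\eta-\half)_h}{(\beta+1)_h(N+1)_h}.
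\end{equation}
For $k=2$ and $m=5$ this sum equals $(14-n)/(15(n+2))$, which is Goodey's example.

From now on, $p$ is a prime, $v_p$ is the $p$-adic valuation, and $\{y\}$ is the fractional part of $y$. For integers $0\le h\le a$, Kummer's theorem says that $v_p\binom ah$ is the number of powers $q$ of $p$ with $\{a/q\}<\{h/q\}$. In particular, the $p$-part of $\binom ah$ is at most $a$. For $y\in\frac12\Z$ we have $4^h\binom yh\in\Z$. We use the prime number theorem in the form $\sum_{p\le y}\log p\sim y$. The number $\pi(y)$ of primes up to $y$ is $O(y/\log y)$, and $\sum_{p^i\le y,\,i\ge2}\log p=o(y)$.

\section{Uniqueness Theorems}\label{results}

\subsection{Projection Means}

Our main result is uniform in $k$.

\begin{theorem}\label{main}
There is a number $n_0$ such that $P_k$ is injective on $\cK^n$ for all $n\ge n_0$ and all $k\in\{2,\dots,n-1\}$.
\end{theorem}

For half of all pairs, no restriction on the dimension is needed.

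\begin{theorem}\label{odd}
If $2\le k\le n-1$ and $n-k$ is odd, then $P_k$ is injective on $\cK^n$.
\end{theorem}

By Goodey's example, neither the condition $n\ge n_0$ nor the parity condition can be omitted. We do not obtain a numerical value for $n_0$. In particular, we do not decide whether $(14,2)$ is the only member of the finite set of exceptions.

\subsection{Section Means and Crofton Formulae}

Let $K\in\cK^n$ have interior points, and let $u_K(x)$ be its outer unit normal at $x$. For a Borel set $B\subset\R^n$ and $r,m\in\N_0$, consider the tensorial curvature measure
\[
\phi^{r,m}(K,B):=\int_{B\cap\partial K}x^ru_K(x)^m\,\mathcal H^{n-1}(\intd x),
\]
where products are symmetric tensor products. Let $\phi_E^{r,m}$ be the same functional with a $k$-flat $E$ as ambient space, and let $\mu_k$ be the invariant measure on the space $A(n,k)$ of $k$-flats. By \cite[Proposition 1 and Corollary 5]{HW},
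\begin{equation}\label{crofton}
\begin{split}
I^{r,m}(K,B)&:=\int_{A(n,k)}\phi_E^{r,m}(K\cap E,B\cap E)\,\mu_k(\intd E)\\
&\phantom{:}=\sum_{z=0}^{\lfloor m/2\rfloor}c_{m,z}\,Q^z\phi^{r,m-2z}(K,B).
\end{split}
\end{equation}
Here $Q$ is the metric tensor, and the constants satisfy
\begin{equation}\label{local}
\int_{G(n,k)}\|p_L(u)\|\,\pi_L(u)^m\,\nu_k(\intd L)=\sum_zc_{m,z}\,Q^zu^{m-2z},\qquad u\in\Sn.
\end{equation}
The Blaschke section body $B_k(K)$ of \cite{GKW98} has as its surface area measure the $\mu_k$-integral of the surface area measures of the sections $K\cap E$, computed in $E$.

\begin{corollary}\label{cor}
Let $2\le k\le n-1$, and let $n\ge n_0$ or $n-k$ be odd. Then $\phi^{r,m}(K,B)$ is a linear combination of the tensors $Q^zI^{r,m-2z}(K,B)$, with coefficients depending only on $n,k,m,z$. Moreover, $B_k(K)$ determines $K$ up to a translation.
\end{corollary}

\begin{proof}
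Evaluate \eqref{local} at $(w,\dots,w)$, where $0\neq w\in\mathbb C^n$ and $w\cdot w=0$. Since $u\mapsto(w\cdot u)^m$ is a spherical harmonic of degree $m$, we get $c_{m,0}=\gamma_{n,k,m}\ne0$. Hence \eqref{crofton} can be inverted by induction on $m$. The tensors $I^{0,m}(K,\R^n)$ are the moments of the surface area measure of $B_k(K)$. They therefore determine the moments of the surface area measure of $K$, and thus $K$ up to a translation.
\end{proof}

\section{Proofs of the Auxiliary Results}\label{aux}

\subsection{Parity Conditions}

The assertion $\kappa\in\N$ in the next lemma corresponds to Kiderlen's result quoted in the introduction. We include a short proof.

\begin{lemma}\label{parity}
If $b_\kappa=0$, then $\kappa$ and $N$ are integers and $1\le\kappa<\min\{l,N\}$.
\end{lemma}

\begin{proof}
Rodrigues' formula and $l$ integrations by parts give
\[
b_\kappa=\frac1{l!}\int_0^1x^{l+\beta}(1-x)^{l+\alpha}g^{(l)}(x)\,\intd x,\qquad g(x):=x^{\kappa-\beta}(1-x)^{-\frac{k-1}2}.
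\]
The boundary terms vanish, since they are $O(x^{\kappa+1})$ and $O((1-x)^{N-\kappa})$. The function $g$ is a series in the powers $x^{\kappa-\beta+i}$, $i\in\N_0$, with positive coefficients. If $\kappa\notin\N$, these exponents are positive integers. If $l\le\kappa$, they exceed $l-1$. In both cases $g^{(l)}>0$ and $b_\kappa>0$.

Now let $\kappa\in\N$ and $N\notin\N$. In the term of index $h$ in \eqref{F}, the first fraction is an integer. In the second, the numerator has $2$-adic valuation at least $-h$, and the denominator has valuation $-2h$. Thus all terms with $h\ge1$ have positive valuation. The term with $h=0$ is $1$, so the sum is not zero.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{odd})]
If $n-k$ is odd, then $N-\kappa=(n-k)/2$ is not an integer. Apply Lemmas~\ref{criterion} and~\ref{parity}.
\end{proof}

\subsection{A Tridiagonal System}

For the rest of this section, $\kappa$ and $N$ are integers with $1\le\kappa<\min\{l,N\}$. We put
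\begin{gather*}
\sigma:=(l+\eta-\half)M,\qquad s_j:=j(j-\beta),\qquad r_j:=(j-\eta)(N-1-j),\\
d_j:=\sigma+s_j-r_j.
\end{gather*}
Let $\mathbf A$ be the tridiagonal matrix with rows $j=0,\dots,N-1$, whose $j$th row has the entries $s_j,d_j,-r_j$ in the columns $j-1,j,j+1$. Let $D_j$ and $D_j'$ be its principal minors on the indices $0,\dots,j-1$ and $j+1,\dots,N-1$, respectively. Thus $D_0=D'_{N-1}=1$ and
\begin{equation}\label{rec}
D_{j+1}=d_jD_j+s_jr_{j-1}D_{j-1},\qquad D'_{j-1}=d_jD_j'+r_js_{j+1}D'_{j+1}.
\end{equation}

\begin{lemma}\label{system}
For $0\le j\le N-1$,
\begin{gather}
s_jb_{j-1}+d_jb_j-r_jb_{j+1}=\beta J(0)\delta_{j,0}+\alpha J(1)\delta_{j,N-1},\label{sys}\\
D_Nb_j=(-1)^j\beta J(0)\,s_1\cdots s_j\,D_j'+\alpha J(1)\,r_j\cdots r_{N-2}\,D_j,\label{cramer}
\end{gather}
where the terms $s_0b_{-1}$ and $r_{N-1}b_N$ are omitted. Moreover, $D_N=(l+1)_N(l+\eta-\half)_N$.
\end{lemma}

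\begin{proof}
Jacobi's differential equation reads $(\Lambda+\cL)J=0$, where $\Lambda=l(l+\alpha+\beta+1)$ and
\[
\cL f=x(1-x)f''+[(\beta+1)(1-x)-(\alpha+1)x]f'.
\]
On $w_j:=x^j(1-x)^{N-1-j}$, the formal adjoint acts by $\cL^*w_j=\Phi_j'$ with $\Phi_j=[(j-\beta)(1-x)+(j-\eta)x]w_j$. Differentiation gives
\[
(\Lambda+\cL^*)w_j=s_jw_{j-1}+d_jw_j-r_jw_{j+1}.
\]
Integration by parts yields $\int_0^1J\,(\Lambda+\cL^*)w_j\,\intd x=[\Phi_jJ]_0^1$, which is \eqref{sys}. Cramer's rule then gives \eqref{cramer}.

The matrix $\mathbf A$ represents $\Lambda+\cL^*$ on the polynomials of degree less than $N$. In the monomial basis this operator is triangular, with diagonal entries $(l+1+i)(l+\alpha+\beta-i)$ for $0\le i<N$. Their product is $D_N$.
\end{proof}

The minors are hypergeometric sums of Hahn type.

\begin{lemma}\label{minors}
Let $\Pi_h:=\prod_{i=0}^{h-1}(l+\eta-\half+i)(M-i)$. For $0\le j\le N-1$,
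\begin{align}
D_j&=\sum_{h=0}^j(-1)^{j-h}\binom jh\,\Pi_h\,r_h\cdots r_{j-1},\label{D}\\
D_j'&=\sum_{h=0}^{N-1-j}\binom{N-1-j}h\,\Pi_h\,s_{j+1}\cdots s_{N-1-h}.\label{Dp}
\end{align}
In particular, $D_j'>0$.
\end{lemma}

\begin{proof}
Put $\cD u(j):=s_j(u(j-1)-u(j))+r_j(u(j)-u(j+1))$ and $\tau_h:=h(N+\half-\eta-h)$, so that $\Pi_{h+1}=(\sigma+\tau_h)\Pi_h$. Pascal's rule gives
\begin{align*}
\cD\tbinom jh&=-r_{h-1}\tbinom j{h-1}-\tau_h\tbinom jh,\\
\cD\tbinom{N-1-j}h&=s_{N-h}\tbinom{N-1-j}{h-1}-\tau_h\tbinom{N-1-j}h.
\end{align*}
Hence the functions
\[
u(j)=\sum_{h=0}^{N-1}\frac{(-1)^h\Pi_h}{r_0\cdots r_{h-1}}\binom jh,\qquad
\tilde u(j)=\sum_{h=0}^{N-1}\frac{\Pi_h}{s_{N-h}\cdots s_{N-1}}\binom{N-1-j}h
\]
solve $\cD u=\sigma u$ for $0\le j\le N-2$ and for $1\le j\le N-1$, respectively. This equation means $d_ju(j)=s_ju(j-1)-r_ju(j+1)$. Therefore $(-1)^jr_0\cdots r_{j-1}u(j)$ and $s_{j+1}\cdots s_{N-1}\tilde u(j)$ satisfy \eqref{rec}, with the correct initial values.

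For $\eta=0$ we have $r_0=0$. However, the computation for $u$ is valid for generic real $\eta$ with $\beta=2\eta-\half$, and \eqref{D} is a polynomial identity in $\eta$.
\end{proof}

\subsection{The Size of a Minor}

We write $X\lesssim Y$ if $X\le M^CY$ with an absolute constant $C$.

\begin{proposition}\label{size}
If $b_\kappa=0$ and $1\le j\le\kappa$, then $D_j>0$ and
\[
\binom lj^2\Bigl(\frac{M^j}{j!}\Bigr)^2\lesssim\Bigl(\frac{D_j}{j!^2}\Bigr)^2\lesssim\frac{M!}{l!\,j!\,(N-j)!}.
\]
\end{proposition}

\begin{proof}
For $0\le j\le\kappa$ we have $d_j\ge(l-j-\half)M\ge M/2\ge2$. The coefficient $s_jr_{j-1}$ in \eqref{rec} is non-negative, except for $j=1$ and $\eta=\half$, where it is $-(N-1)/4\ge-d_0d_1/2$. Hence $0<D_0\le D_1\le\dots\le D_{\kappa+1}$ and $D_j\ge\half d_0\cdots d_{j-1}$. This gives the lower bound.

Laplace expansion shows that
\[
D_N=D_{\kappa+1}D_\kappa'+s_{\kappa+1}r_\kappa D_\kappa D'_{\kappa+1}\ge D_{\kappa+1}D'_\kappa,
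\]
where the second summand is absent if $\kappa=N-1$. We eliminate $D'_\kappa$ by means of \eqref{cramer} and $b_\kappa=0$. With
\[
Z_j:=\frac{D_jD_{j+1}}{s_1\cdots s_j\,r_1\cdots r_{j-1}},
\]
the result is
\[
Z_\kappa\le\frac{|\beta J(0)|\,D_N}{\alpha J(1)\,r_1\cdots r_{N-2}}\lesssim\binom Ml .
\]
Here we used $|J(0)|\lesssim1$, $D_N\le(M!/l!)^2$, $J(1)\gtrsim\binom Ml$ and $r_1\cdots r_{N-2}\gtrsim N!^2$. By \eqref{rec}, $Z_{j+1}/Z_j=D_{j+2}/(s_{j+1}r_jD_j)\ge1$ for $1\le j<\kappa$. Consequently,
\[
D_j^2\le Z_\kappa\,s_1\cdots s_j\,r_1\cdots r_{j-1}\lesssim\binom Ml\,j!^3\frac{N!}{(N-j)!}.\qedhere
\]
\end{proof}

\subsection{The Prime Divisors of a Minor}

We consider the rational number
\[
\Delta:=\frac{D_\kappa}{\kappa!\,(1-\eta)_{\kappa-1}},
\]
which differs from $D_\kappa/\kappa!^2$ by a factor $M^{O(1)}$. First we bound its denominator.

\begin{lemma}\label{denominator}
If $\eta=0$, then $4^\kappa\Delta\in\Z$. If $\eta=\half$, then $v_2(\Delta)\ge-1$, and for odd $p$,
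\[
v_p(\Delta)\ge-\#\bigl\{i\in\N:\ p^i\le\min\{2\kappa,l\},\ \{M/p^i\}\ge\half\bigr\}.
\]
In both cases, the denominator of $\Delta$ is $\exp(O(\kappa))$.
\end{lemma}

\begin{proof}
By \eqref{D},
\[
\Delta=\sum_{h=0}^\kappa(-1)^{\kappa-h}\binom{N-1-h}{\kappa-h}\binom Mh\binom{l+\eta-\frac32+h}h\,\varepsilon_h,
\]
where $\varepsilon_h=h$ if $\eta=0$, and $\varepsilon_h=(h-\half)4^h/\binom{2h}h$ if $\eta=\half$. This gives the first two assertions.

Let $\eta=\half$. A power $q$ of $p$ contributes to $v_p\binom{2h}h$ only if $\{h/q\}\ge\half$, which forces $q\le2\kappa$. If in addition $\{M/q\}<\half$, then $q$ also contributes to $v_p\binom Mh$. If $q>l$, then $\half\le h/q\le(l-1)/q<1$, and $q$ contributes to $v_p\binom{l-1+h}h$.
\end{proof}

Next we show that a vanishing eigenvalue forces many primes into the numerator.

\begin{proposition}\label{primes}
Let $b_\kappa=0$, let $p$ be an odd prime, and let $e\in\{0,\dots,p-1\}$ be the residue of $M$ modulo $p$.
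\begin{enumerate}
\item[(a)] Let $p>l$ and $1\le e\le l+\kappa$. Assume that $2e<p$ if $\eta=\half$, and that $p$ does not satisfy $2e-1\le p<2l$ if $\eta=0$. Then
\[
v_p(D_\kappa)\ge v_p(M-e)+\mathbf 1\{p<2l\}.
\]
\item[(b)] If $\eta=0$, $l<p<2l$ and $p>2M/l+1$, then $v_p(D_\kappa)\ge1$.
\item[(c)] If $\eta=\half$, $p>2N$, $1\le i\le N-1$ and $l+i$ is odd, then $v_p(D_\kappa)\ge2v_p(l+i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $b_\kappa=0$, the first $\kappa$ equations in \eqref{sys} form a closed system with coefficients in $\Z[\half]$ and determinant $D_\kappa$. Hence $D_\kappa b_j/J(0)\in\Z[\half]$ for $0\le j\le\kappa$. For $0\le i\le\kappa$ put
\begin{equation}\label{bbar}
\bar b_i:=\sum_{j=0}^i\binom ijb_j=\int_0^1(1-x)^{N-1-i}J(x)\,\intd x=\sum_{h=0}^l\frac{q_h}{N-i+h}.
\end{equation}
It follows that
\begin{equation}\label{key}
v_p(D_\kappa)\ge v_p(J(0))-v_p(\bar b_i).
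\end{equation}
Note that $v_p(J(0))\ge0$, and $v_p(J(0))\ge1$ if $l<p<2l$.

\smallskip
(a) Choose $0\le i\le\kappa$ and $0\le h\le l$ with $l+i-h=e$. As $p>l$, the number $N-i+h=M-e$ is the only denominator in \eqref{bbar} divisible by $p$. So $v_p(\bar b_i)=-v_p(M-e)$, provided that $q_h\not\equiv0$ modulo $p$. To compute $q_h$ modulo $p$, we may replace $M$ by $e$ in \eqref{qh}. We make the following choices:
\[
\begin{array}{lll}
e>l: & i=e-l, & q_0\equiv\binom{e-1-\eta}{l},\\[4pt]
e\le l,\ \eta=\half: & i=0, & q_{l-e}\equiv\pm\binom{e-3/2}{e}\binom{l-1}{l-e},\\[4pt]
e\le l,\ \eta=0: & i=1, & q_{l+1-e}\equiv\pm\binom{l-1/2}{l+1-e}.
\end{array}
\]
For $\eta=\half$, the half-integers occurring as factors have numerators of absolute value less than $2e<p$. In the last line, the numerators are the odd numbers from $2e-1$ to $2l-1$. None of them equals $p$, and all are less than $2p$. All integer factors are non-zero and less than $p$. Thus $q_h\not\equiv0$ in each case, and \eqref{key} applies.

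\smallskip
(b) By \eqref{key}, it suffices to show that $v_p(\bar b_1)\le0$. For $\eta=0$ and fixed $l$, the sum \eqref{bbar} for $\bar b_1$ is a rational function of $N$. By the first expansion in \eqref{J}, it vanishes at infinity. Computing its residues from \eqref{qh}, we get
\[
\bar b_1=\sum_{h=0}^l\binom{l-\half}h\frac{(-1)^h}{N-1+h}.
\]
Write $l-\half=l'+p/2$ with $l'\in\N_0$. Modulo $p$, we have
\begin{align*}
\tbinom{l-1/2}h&\equiv\tbinom{l'}h&&\text{for }h\le l',\\
\tfrac2p\tbinom{l-1/2}h&\equiv(-1)^{h-l'-1}\,l'!\,(h-l'-1)!/h!&&\text{for }l'<h\le l.
\end{align*}
At most one denominator is divisible by $p$. If this happens for some $h\le l'$, then $v_p(\bar b_1)<0$. Otherwise, the sum of the terms with $h\le l'$ is congruent to the unit $U_0:=l'!/(N-1)_{l'+1}$. The other terms vanish modulo $p$, except for a possible term with $N-1+h=ap$. Here $2a+1<p$ by assumption, and this term is congruent to
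\[
\frac1{2a}\,\frac{l'!}{(-h)_{l'+1}}\equiv\frac{U_0}{2a}.
\]
So $\bar b_1$ is congruent to $U_0$ or to $U_0(2a+1)/(2a)$, and is a unit.

\smallskip
(c) We may assume that $p$ divides $l+i$. For $\eta=\half$ we have
\[
\frac{J(1)}{J(0)}=(-1)^l\frac{(l+\frac32)_{N-2}}{(\frac32)_{N-2}},\qquad
\alpha\,r_0\cdots r_{N-2}=-\tfrac14(\tfrac32)_{N-2}(N-1)!.
\]
Hence \eqref{cramer} with $j=0$ becomes
\begin{equation}\label{b0}
4D_N\frac{b_0}{J(0)}=2D_0'-(-1)^l(N-1)!\,(l+\tfrac32)_{N-2}.
\end{equation}
By \eqref{Dp}, $D_0'$ is the following polynomial in $l$, with coefficients in $\Z[\half]$:
\[
D'_0=(N-1)!\,(\half)_{N-1}\sum_{h=0}^{N-1}\frac{(l)_h(-l-N)_h}{h!\,(\frac32-N)_h}.
\]
At $l=-i$, the Chu--Vandermonde identity evaluates the sum as $(\frac32-i)_i/(\frac32-N)_i$. The value of $2D_0'$ at $l=-i$ is therefore $(-1)^i(N-1)!\,(\frac32-i)_{N-2}$. Since $l+i$ is odd, the right-hand side of \eqref{b0} is congruent to twice this number, which is a unit because $p>2N$. Finally, $D_N=(l+1)_N(l)_N$ is divisible by $(l+i)^2$. Now use \eqref{key} for $\bar b_0=b_0$.
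\end{proof}

\section{The Proof for High Dimensions}\label{high}

We need some notation for growth rates. Let $H(t):=-t\log t$ with $H(0):=0$, and put
\begin{align*}
U(\lambda,y)&:=\half\bigl(H(\lambda)+H(y)+H(1-\lambda-y)\bigr),\\
\Psi(\lambda,y)&:=3H(y)+2y+2H(\lambda-y)-3H(\lambda)-H(1-\lambda-y).
\end{align*}
The relevant primes will be described by the sets
\begin{gather*}
\Omega:=\{t\in(0,1]:\{1/t\}<\half\}=\bigcup_{a\ge1}\bigl(\tfrac2{2a+1},\tfrac1a\bigr],\\
\Omega_\theta:=\{t\in\Omega:t\{1/t\}\le\theta\}.
\end{gather*}
With $|\cdot|$ denoting Lebesgue measure, let
\[
f(\tau):=|\Omega\cap(0,\tau)|,\qquad S(\theta):=|\Omega_\theta|=\sum_{a\ge1}\min\Bigl\{\frac\theta a,\frac1{a(2a+1)}\Bigr\}.
\]
Observe that $\Omega_\theta$ and $\Omega$ agree on $(0,2\theta)$.

\begin{proof}[Proof (Theorem~\ref{main})]
Suppose that the theorem is false. By Lemmas~\ref{criterion} and~\ref{parity}, there is a sequence of integer triples $(N,\kappa,l)$ with $b_\kappa=0$, $1\le\kappa<\min\{l,N\}$ and $N\to\infty$. Passing to a subsequence, we may assume that $\eta$ is fixed and
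\[
l/M\to\lambda\in[0,1],\qquad \kappa/M\to\xi\le\min\{\lambda,1-\lambda\}.
\]
In Steps 2 to 4, we compare $\log\Delta=\sum_pv_p(\Delta)\log p$ with the upper bound from Proposition~\ref{size}. Note that $v_p(\Delta)=v_p(D_\kappa)$ for $p>2\kappa$.

\medskip\noindent
\emph{Step 1: $l\to\infty$.} Otherwise, $l$ and $\kappa$ are constant along a subsequence. By the Chu--Vandermonde identity, the sum \eqref{F} then tends to $(\beta-\kappa)_l/(\beta+1)_l$. This limit is not zero, since $\beta\notin\Z$, a contradiction.

\medskip\noindent
\emph{Step 2: $\lambda>0$.} Suppose that $M/l\to\infty$. For $p>4l$, Proposition~\ref{primes}(a) gives $v_p(\Delta)\ge v_p\binom{M-1}{l+\kappa}$. Each smaller prime contributes a factor of at most $M$ to this binomial coefficient. With Lemma~\ref{denominator} we obtain
\begin{align*}
\log\Delta&\ge\log\binom{M-1}{l+\kappa}-\pi(4l)\log M-O(l)\\
&\ge(1-o(1))(l+\kappa)\log\frac Ml .
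\end{align*}
Here we used $\log M=\log(M/l)+\log l$ and $l\to\infty$. On the other hand, Proposition~\ref{size} yields
\[
2\log\Delta\le\log\frac{M^{l+\kappa}}{l!\,\kappa!}+O(\log M)\le(1+o(1))(l+\kappa)\log\frac Ml,
\]
which is a contradiction.

\medskip\noindent
\emph{Step 3: $\lambda<1$ if $\eta=\half$.} Suppose that $\eta=\half$ and $M/N\to\infty$. Let $R$ be the product of the odd numbers among $l+1,\dots,l+N-1$, and let $N'=N/2+O(1)$ be their number. Counting multiples of prime powers, we get $v_p(R)\le v_p(N'!)+\log M/\log p$ for all $p$. Hence Proposition~\ref{primes}(c) and Lemma~\ref{denominator} give
\begin{align*}
\log\Delta&\ge2\bigl(N'\log l-\log N'!-\pi(2N)\log M\bigr)-O(N)\\
&=(1-o(1))N\log\frac MN .
\end{align*}
But Proposition~\ref{size} gives
\[
2\log\Delta\le\log\binom MN+N\log2+O(\log M)=(1+o(1))N\log\frac MN,
\]
again a contradiction.

\medskip\noindent
\emph{Step 4: the remaining values of $\lambda$.} By Stirling's formula, Proposition~\ref{size} implies that $\limsup M^{-1}\log\Delta\le U:=U(\lambda,\xi)$ and that $\Psi(\lambda,y)\le0$ for $0\le y\le\xi$. Lemma~\ref{psi} below therefore shows that
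\begin{equation}\label{xi}
\xi<0.075,\qquad\text{and}\qquad \xi\le(1-\lambda)/4\quad\text{if }0.7\le\lambda<1 .
\end{equation}

Write $t=p/M$, so that $e/M=t\{1/t\}$, and put $\theta:=\lambda+\xi$. In each case below we select primes to which Proposition~\ref{primes} applies. Their values $t$ lie in finitely many intervals with converging endpoints, and the primes with $e=0$ are negligible. Let $W$ be the total length of the limit intervals, each counted with the lower bound for $v_p(D_\kappa)$ as its multiplicity. By the prime number theorem and Lemma~\ref{denominator},
\begin{equation}\label{final}
U\ge W-V,
\end{equation}
where $V=\xi\log4$ if $\eta=0$, and
\[
V=\tau-f(\tau)+\bigl(f(2\xi)-f(\lambda)\bigr)^+,\qquad\tau:=\min\{2\xi,\lambda\},
\]
if $\eta=\half$. The last summand accounts for the primes $l<p\le2\kappa$ with $t\in\Omega$. These do not divide $\kappa!$, and they divide $(\half)_{\kappa-1}$ at most once. From Lemma~\ref{fS}(a) and \eqref{xi} we get
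\[
V\le1.39\,\xi\ \text{ in all cases},\qquad V\le\xi+\xi^2/2\ \text{ if }\eta=\half,\ \lambda\ge\tfrac14.
\]
Indeed, for $\eta=\half$ we have $V\le\xi+\xi^2/2$ if $2\xi\le\lambda$, and $V\le\xi+\xi^2/2+\lambda^2/4\le\xi+3\xi^2/2$ otherwise. We now contradict \eqref{final} in four cases.

\medskip\noindent
\emph{Case 1: $0<\lambda\le\frac14$.} For $\eta=\half$, Proposition~\ref{primes}(a) counts $\Omega_\theta\cap(\lambda,1]$, and it counts the part below $2\lambda$ twice. Thus $W=S(\theta)+f(2\lambda)-2f(\lambda)$. For $\eta=0$, part (a) counts $\Omega_\theta\cap(2\lambda,1]$ and part (b) counts $(\lambda,2\lambda)$. Thus $W=S(\theta)-f(2\lambda)+\lambda$. In both cases $W\ge S(\theta)-\frac34\lambda^2$ by Lemma~\ref{fS}(a). Hence $W-V>U$ by Lemma~\ref{U}(b).

\medskip\noindent
\emph{Case 2: $\eta=0$ and $\frac14\le\lambda\le1$.} Part (b) counts $(\lambda,2\lambda)$ once. Part (a) raises the multiplicity by one on the following intervals, on which $e=M-p$:
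\[
\begin{array}{lll}
\frac14\le\lambda\le\frac13:&(1-\theta,1),&W=2\lambda+\xi,\\[3pt]
\frac13\le\lambda\le\frac12:&(1-\lambda,\frac23)\cup(2\lambda,1),&W=\frac23,\\[3pt]
\frac12\le\lambda\le\frac23:&(\lambda,\frac23),&W=\frac23.
\end{array}
\]
In the first line, each $t$ satisfies $t>2\lambda$ or $1-t>\lambda$, up to endpoints. On the intervals ending at $\frac23$ we have $t<2(1-t)$. For $\lambda\ge\frac23$ we take $W=\lambda$. In all cases $W-V\ge\half-0.39\,\xi>0.47$, whereas $U<0.454$ by Lemma~\ref{U}(a).

\medskip\noindent
\emph{Case 3: $\eta=\half$ and $\frac14\le\lambda\le0.7$.} The three intervals $(\max\{\frac23,1-\lambda\},1)$, $(\frac25,\frac12)$ and $(\frac27,\frac13)$ lie in $\Omega_\theta$. Part (a) counts their portions above $\lambda$, and it counts them twice below $2\lambda$. This gives the following values.
\[
\begin{array}{c|ccccc}
\lambda&[\frac14,\frac27]&[\frac27,\frac13]&[\frac13,\frac25]&[\frac25,\frac23]&[\frac23,0.7]\\[3pt]\hline
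W&\lambda+\frac15+\frac2{21}&\frac{13}{15}-\lambda&2\lambda-\frac2{15}&\frac23&2-2\lambda\rule{0pt}{14pt}
\end{array}
\]
So $W\ge\frac8{15}>0.533$. Since $V<0.078$, we get $W-V>0.455>U$.

\medskip\noindent
\emph{Case 4: $\eta=\half$ and $0.7\le\lambda<1$.} Let $\rho:=1-\lambda$, and let $a^*\ge1$ be the largest odd integer not exceeding $\lambda/(2\rho)$. For odd $a\le a^*$, the intervals $(\lambda/a,1/a)$ are disjoint and lie above $2\rho$. For the corresponding primes, $ap$ is an odd number between $l$ and $M$. Part (c) therefore gives
\[
W=2\rho\sum_{a\le a^*,\ a\text{ odd}}\frac1a\ge\rho\Bigl(2+\log\frac{a^*+2}3\Bigr).
\]
By \eqref{xi} we have $V\le0.26\rho$. Hence $W-V>U$ by Lemma~\ref{U}(c).

\medskip
By Steps 2 and 3 these cases are exhaustive, and the theorem is proved.
\end{proof}

\section{Some Elementary Estimates}\label{estimates}

It remains to verify the inequalities used in Step 4.

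\begin{lemma}\label{fS}
\begin{enumerate}
\item[(a)] For $0\le\tau\le1$ we have $|f(\tau)-\tau/2|\le\tau^2/8$.
\item[(b)] For $0<\theta\le\frac13$ we have $S(\theta)\ge H(\theta)+0.7\,\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At $\tau=2/j$, the number $f(\tau)$ for even $j$, and the number $\tau-f(\tau)$ for odd $j$, is equal to
\[
2\sum_{i\ge j}\frac{(-1)^{i-j}}i=\int_0^\infty\exp(-jy)\Bigl(1+\tanh\frac y2\Bigr)\,\intd y\in\Bigl[\frac1j,\frac1j+\frac1{2j^2}\Bigr].
\]
So the bound holds at these points, and $f(\tau)-\tau/2$ has alternating signs there. In between, this function is linear with slope $\pm\half$, while $\tau^2/8$ has slope at most $\frac14$.

(b) For $\frac1{2a+3}\le\theta\le\frac1{2a+1}$ we have $S(\theta)=\theta\sum_{i=1}^a\frac1i+c$ with $c=f(\frac1{a+1})$. By concavity, $H(\theta)\le c-\theta-\theta\log c$. Hence
\[
\frac{S(\theta)-H(\theta)}\theta\ge\sum_{i=1}^a\frac1i+1+\log c.
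\]
For $a=1$ we have $c=\frac53-\log4>0.28$, and the right-hand side exceeds $0.72$. For $a\ge2$ we use $c\ge1/(2a+2)$. As $\sum_{i\le a}1/i-\log(a+1)$ increases with $a$, the right-hand side is at least $\frac52-\log6>0.7$.
\end{proof}

\begin{lemma}\label{psi}
\begin{enumerate}
\item[(a)] For $0.075\le\lambda\le0.925$ we have $\Psi(\lambda,0.075)>0$.
\item[(b)] For $0.7\le\lambda<1$ we have $\Psi(\lambda,(1-\lambda)/4)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y=0.075$. Then
\[
\partial_\lambda\Psi=\log\frac{\lambda^3}{(\lambda-y)^2(1-\lambda-y)},
\]
and $\partial^2_\lambda\Psi$ has the sign of $(1+y)\lambda-3y(1-y)$. So $\Psi(\cdot,y)$ is concave up to a point below $0.2$ and convex from there on. At $\lambda=0.35$ we have $\Psi=0.0223\ldots$ and $|\partial_\lambda\Psi|<0.015$. The tangent at this point shows that $\Psi>0.01$ on the convex part. Since $\Psi(y,y)=2y-H(1-2y)>0$, it is positive on the concave part as well.

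(b) Put $\rho=1-\lambda$ and $y=\rho/4$. We have $H(\lambda-y)-H(\lambda)\ge y\log\lambda$, $H(\lambda)\le\rho$ and $3H(y)-H(3y)=3y\log3$. Therefore
\[
\Psi(\lambda,y)\ge\rho\bigl(\tfrac34\log3-\half+\half\log0.7\bigr)>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{U}
Let $0\le\xi\le\min\{\lambda,1-\lambda,0.075\}$ and $U=U(\lambda,\xi)$.
\begin{enumerate}
\item[(a)] We have $U<0.454$.
\item[(b)] If $0<\lambda\le\frac14$, then $U<S(\lambda+\xi)-\frac34\lambda^2-1.39\,\xi$.
\item[(c)] Let $0<\rho=1-\lambda\le0.3$ and $\xi\le\rho/4$, and let $a^*$ be the largest odd integer not exceeding $\lambda/(2\rho)$. Then
\[
U+0.26\rho<\rho\Bigl(2+\log\frac{a^*+2}3\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By concavity, $2U\le H(\xi)+2H(\frac{1-\xi}2)$. This expression increases for $\xi<\frac13$ and equals $0.9075\ldots$ at $\xi=0.075$.

(b) Put $\theta=\lambda+\xi\le0.325$. We use $H(1-\theta)\le\theta-\theta^2/2\le\theta-\lambda^2/2$ and Gibbs' inequality
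\[
H(\lambda)+H(\xi)-H(\theta)\le\lambda\log\tfrac53+\xi\log\tfrac52 .
\]
Together with Lemma~\ref{fS}(b) and $\lambda^2/2\le\lambda/8$, they give
\[
S(\theta)-\tfrac34\lambda^2-1.39\,\xi-U\ge g(\theta)-1.47\,\xi,\qquad g(\theta):=\half H(\theta)-0.19\,\theta.
\]
The function $g$ is concave, $g(0)=0$, and both $g(0.15)$ and $g(0.325)$ exceed $0.113$. Hence $g(\theta)\ge1.5\min\{\theta/2,0.075\}>1.47\,\xi$.

(c) We have $H(\lambda)\le\rho-\rho^2/2$ and $H(\xi)+H(\rho-\xi)\le H(\rho)+0.563\rho$. Thus
\[
\frac U\rho+0.26\le\frac12\log\frac1\rho-\frac\rho4+1.042 .
\]
The right-hand side decreases in $\rho$, and $\rho>1/(2a^*+5)$. For $a^*=1$ it is therefore less than $\half\log7-\frac1{28}+1.042<1.98$. For $a^*\ge3$ it is less than $\half\log(a^*+2)+1.44$, which is less than $2+\log\frac{a^*+2}3$.
\end{proof}

\end{document}
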